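\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ot}{\otimes}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\om}{\langle\omega\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Exp}{Exp}
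\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Higher terms of the lower central series]{Higher terms of the lower central series of the symplectic quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A'_{2n}$ be the free associative algebra on $2n$ generators modulo the relation $\sum[x_i,x_{i+n}]=0$. Its lower central series quotients $B_k$ and $N_k$ are modules over the Lie algebra of Hamiltonian vector fields, which Bond and Jordan studied for $k\le 3$. We give character formulas for all $k$. They determine every composition factor in an explicit stable range, and the whole Jordan--H\"older series when $2n=4$. For each $n\ge 2$ they also give the multiplicities of the simple tensor field modules outside $2n$ consecutive degrees, and show that the ranks of $B_k$ and $N_k$ are asymptotic to $c_nk^{\alpha-1}\alpha^k$, where $\alpha=n+\sqrt{n^2-1}$.
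\end{abstract}

\maketitle

\section{Introduction and Results}

For an associative algebra $A$ over $\CC$, put $L_1=A$ and $L_{k+1}=[A,L_k]$, and let $M_k$ be the ideal generated by $L_k$. The quotients $B_k=L_k/L_{k+1}$ and $N_k=M_k/M_{k+1}$ have been studied geometrically since Feigin and Shoikhet \cite{FS} found that, for a free algebra, vector fields act on the $B_k$ with $k\ge2$. See \cite{DE}, \cite{AJ}, \cite{BJ} and the survey \cite{AE}.

Let $n\ge2$, let $V$ have basis $x_1,\ldots,x_{2n}$, and put $O=\Sym V$.

\begin{mydef}[\cite{BoJ}]
The \emph{symplectic quotient} is $A'_{2n}=T(V)/\om$, where $\omega=\sum_{i=1}^n[x_i,x_{i+n}]$.
\end{mydef}

Bond and Jordan \cite{BoJ} showed that $B_k(A'_{2n})$ and $N_k(A'_{2n})$, for $k\ge2$, are modules of finite length over the Lie algebra $H_{2n}$ of Hamiltonian vector fields. They studied the composition factors for $k\le2$, and gave a conjectural list for $B_3$. In this paper we treat all $k$.

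We state the answers in terms of the character $\ch M=\sum_Dt^D\chi(M[D])$, where $\chi$ denotes the $\mathfrak{sp}_{2n}$-character. A simple non-negatively graded $H_{2n}$-module is determined by its lowest component, an irreducible $\mathfrak{sp}_{2n}$-module $\lambda$, and it embeds in the tensor field module $\cF_\lambda\cong O\ot\lambda$. So $\ch M$ determines the composition factors of $M$. The module $\cF_\lambda$ is simple if $\lambda_1\ge2$, and the composition factors of the modules $\cF_{(1^i)}$ are again indexed by columns (\cite{R}, \cite{BoJ}). Hence, for $\lambda_1\geq2$, the multiplicity in $M$ of $\cF_\lambda$ generated in degree $D$ is the coefficient of $t^D\chi_\lambda$ in $\ch M/\ch O$. We define $\rk M$ as the limit at $t=1$ of $(1-t)^{2n}\sum_D t^D\dim M[D]$.

Put $v=\ch V=t\chi_{(1)}$ and $w=t^2$. Let $\Exp$ be the plethystic exponential: it takes sums to products, $\Exp(\ch E)=\ch\Sym E$, and the variables $t,u,\zeta$ are treated as one-dimensional characters. Let $\Log$ be its inverse. Define
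\begin{align*}
\sum_{p\ge0}\Pi_pu^p&=\Exp\bigl(-u^{-1}\Log(1-uv+u^2w)\bigr),\\
\Theta_p&=1+(v-1)\sum_{i<p}\Pi_i-w\sum_{i<p-1}\Pi_i\qquad(p\ge2).
\end{align*}
Our first two results concern a fixed number of generators.

\begin{thm}\label{small}
If $2n=4$, then for all $k\ge3$,
$$\ch N_k(A'_{2n})=\Pi_{k-1},\qquad \ch B_k(A'_{2n})=\Theta_{k-1}.$$
The first formula also holds if $2n=6$.
\end{thm}

For instance, $B_4(A'_4)$ has the same composition factors as
$$\cF_{(3,1)}\oplus\cF_{(2)}\oplus\cF_{(3,2)}\oplus\cF_{(2,1)}\oplus\cF_{(1)}.$$

\begin{thm}\label{fixed}
Let $n\ge2$ and $k\ge3$.
\begin{enumerate}
\item The formulas of Theorem \ref{small} give the correct multiplicity of every $\cF_\lambda$, $\lambda_1\ge2$, generated in a degree outside the interval $[k,k+2n-1]$.
\item They give the ranks of $N_k$ and $B_k$ up to an error bounded by a polynomial in $k$. With $\alpha=n+\sqrt{n^2-1}$, there is $c_n>0$ such that
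$$\rk B_k(A'_{2n})\sim\rk N_k(A'_{2n})\sim c_n\,k^{\alpha-1}\alpha^k\qquad(k\to\infty).$$
\end{enumerate}
\end{thm}

Our main result computes the corrections to these formulas in a stable range. Let $\ell(\lambda)$ be the number of rows of $\lambda$. We write $f\doteq g$ if two characters have the same coefficient of $t^{|\lambda|+2r}\chi_\lambda$ whenever
\begin{equation}\label{range}
\ell(\lambda)+r\le n.
\end{equation}
Define $s_{j,m}$ by
\begin{multline}\label{sdef}
\sum_{j,m}s_{j,m}u^j\zeta^m\\
=\Exp\Bigl(-\zeta^{-1}-u^{-1}\Log\bigl((1-u\zeta^{-1})(1+u\zeta^2w)-u(1-\zeta)v\bigr)\Bigr),
\end{multline}
and put $\gamma_{j,m}=\sum_{i\ge m}s_{j,i}$ and
\begin{align*}
Q_k(u)&=\sum_{p<k-1}\Pi_pu^p+\sum_{p\ge k-1}\ \sum_{0\le i<\lfloor(k-1)/2\rfloor}s_{i,2p-2i}\,u^p,\\
G_j(u)&=1+(v-1)Q_{2j+1}(u)-uw\Bigl(Q_{2j}(u)-\sum_{i\ge j}\gamma_{j-1,2i+1}u^{i+j-1}\Bigr).
\end{align*}
These sums are finite in each degree in $t$. Let $G_{j,p}$ be the coefficient of $u^p$ in $G_j$.

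\begin{thm}\label{stable}
For all $n\ge2$ and all $k,j\ge1$,
\begin{align*}
\ch N_k(A'_{2n})&\doteq Q_{k+1}(1)-Q_k(1),\\
\ch B_{2j+1}(A'_{2n})&\doteq G_j(1),\\
\ch B_{2j+2}(A'_{2n})&\doteq\Theta_{2j+1}+\sum_{i\ge j+2}\gamma_{j,2i}-\sum_{i=1}^j\bigl(\gamma_{i-1,2j+2}+G_{i,i+j}\bigr).
\end{align*}
These formulas determine the multiplicity of every simple $H_{2n}$-module whose lowest component is $\lambda$, in degree $|\lambda|+2r$, with $\ell(\lambda)+r\le n$.
\end{thm}

For instance, $\ch N_4\doteq\Pi_3-s_{0,6}+s_{1,6}+s_{1,8}+\cdots$. For even $m\ge6$, $s_{1,m}$ is the character of the sum of the $\cF_\lambda$ with $\lambda$ in the following list:
\begin{align*}
&(3,1^{m-3}),\ (2,1^{m-2})&&\text{in degree }m,\\
&(3,1^{m-2}),\ (2,2,1^{m-3}),\ (2,1^{m-1}),\ (2,1^{m-3}),\ (1^{m-1})&&\text{in degree }m+1,\\
&(2,2,1^{m-2}),\ (2,1^{m-2}),\ (1^m),\ (1^{m-2})&&\text{in degree }m+2.
\end{align*}

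\begin{rem}
The description is not complete for $B_k$ when $n\ge3$, or for $N_k$ when $n\ge4$. We do not determine the multiplicity of a factor which violates \eqref{range} and is either indexed by a column or generated in a degree in $[k,k+2n-1]$. For those we have only the bound in Theorem \ref{fixed}(2).
\end{rem}

The proofs compare the lower central series with Kapranov's commutator filtration \cite{K}. The Feigin--Shoikhet map to differential forms sees only $A/M_3$. We replace it by a map to noncommutative forms with the Fedosov product, as in \cite{CQ}, and filter the target by commutators. This gives a symbol map for each $M_{2j+1}/M_{2j+3}$. When the generators are taken to be odd, symbols become sections of vector bundles on a projective space, and the relation $\omega$ cuts out a quadric.

Related test algebras, built from Grassmann algebras, appear in \cite{DK} and \cite{GP}. The agreement of $M_k$ with the commutator filtration, which underlies Theorem \ref{small}, is known for algebras on three generators \cite{P}. The auxiliary Proposition \ref{Mfree} is modelled on the primary decomposition of powers of determinantal ideals \cite{DEP}.

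The paper is organized as follows. Section \ref{prelim} collects preliminaries. Section \ref{symbols} constructs the symbol maps, and Section \ref{free} finds their kernels in the free Poisson algebra. Theorems \ref{small} and \ref{fixed} are proved in Section \ref{fixedsec}, and Theorem \ref{stable} in Sections \ref{Nsec} and \ref{Bsec}.

\section{Preliminaries}\label{prelim}

From now on $V$ may be a superspace, and characters are supercharacters. We write identities for even elements; in general the Koszul signs are understood. A statement about polynomial functors of $V$ may be checked on multilinear elements, or for $V$ purely odd of large dimension.

\subsection{The commutator filtration}\label{filt}
Let $A=T(V)$, and let $P=\Sym\Lie(V)$ be the free Poisson algebra, whose bracket we also write as $[\ ,\ ]$. The letter $R$ stands for either $A$ or $P$, and $L_k$, $M_k$ are defined for both. Ideals of $P$ are Poisson ideals.

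A \emph{monomial} is a product of Lie monomials. Its factors of length one are called \emph{bare}, and its \emph{weight} is its number of brackets. Let $F^p$ be the span of the monomials of weight at least $p$. Then $M_k\subset F^{k-1}$, the algebra $P$ is graded by weight, and $\gr_FA=P$ \cite{K}. The variable $u$ records weight.

By the Jacobi identity, an iterated bracket is a combination of right-normed brackets in which a chosen entry is innermost. By the Jacobi identity and
\begin{equation}\label{cyc}
[ab,c]=[a,bc]+[b,ca],
\end{equation}
a bracket $[f,g]$ is a sum of terms $[x,g']$, where $x$ is a letter of $f$ and $g'$ lies in the ideal generated by $g$. In particular $[R,I]=[V,I]$ for every ideal $I$.

We use the following standard facts on a single relation \cite{An}. Let $\rho\in\Lie_2(E)$ have leading word $yy'$, with $y\ne y'$, in some ordered basis of $E$, and put $\h=\Lie(E)/(\rho)$. Then the words avoiding $yy'$ form a basis of $U\h$. The dg Lie algebra $\Lie(E\oplus\CC\tau)$ with $\tau\mapsto\rho$ is a resolution of $\h$, and $U\h\to E\ot U\h\to U\h$ is a resolution of $\CC$. By the PBW theorem, the weight-graded character of $\Sym\h$ is therefore
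\begin{equation}\label{symchar}
\Exp\bigl(-u^{-1}\Log(1-u\ch E+u^2\ch\CC\rho)\bigr).
\end{equation}

Let $V$ be purely even or purely odd, of dimension $2n\ge4$. Put $R'=R/\om$ and $\g=\Lie(V)/(\omega)$. Then $A'=U\g$, and $\gr A'=P'=\Sym\g$ has character $\sum\Pi_pu^p$. Symmetrization $P'\to A'$ is an isomorphism of $\g$-modules, so $\gr[A',A']=[P',P']$. Taking leading terms gives
\begin{equation}\label{sandwich}
\begin{aligned}
M_k(P')&\subset\gr M_k(A')\subset F^{k-1}P',\\
L_k(P')&\subset\gr L_k(A')\subset[P',P']\cap F^{k-1}P'\qquad(k\ge2).
\end{aligned}
\end{equation}

\subsection{Cyclic derivatives}
An element of $R(V\oplus\CC z)$ which is linear in the new letter $z$ is congruent, modulo brackets, to $zg$ for a unique $g\in R(V)$. For $R=P$ this holds because the linear part is $P(V)\ot T(V)z$, a free $T(V)$-module under the adjoint action. Applying this to the derivative of $f\in R$ in the direction $x_i\mapsto z$ defines the cyclic derivative $\partial_if$. Put $\partial f=\sum x_i\ot\partial_if$. As usual,
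\begin{equation}\label{euler}
\partial[R,R]=0,\quad\sum[x_i,\partial_if]=0,\quad\sum x_i\partial_if\equiv\deg(f)f\bmod[R,R].
\end{equation}
We have $\partial_iM_k\subset M_k$, because $a[b_1,\ldots[b_{k-1},b_k]]\equiv\pm b_k[b_{k-1},\ldots[b_1,a]]$ modulo brackets. Every element of $\om$ is congruent modulo brackets to some $\omega h$, and the image of $\partial(\omega h)$ in $V\ot R'$ is
$$\beta(h)=\sum_{i=1}^n\bigl(x_i\ot[x_{i+n},h]-x_{i+n}\ot[x_i,h]\bigr).$$

The next lemma is an Euler characteristic argument in the spirit of \cite{EG}.

\begin{lma}\label{HH}
Let $M=0$ or $M=M_k(R')$ with $k\ge2$, and let $C=\{h\in R':[V,h]\subset M\}$. Then, with $u=1$ if $R=A$,
$$\ch\frac{[R',R']}{[V,M]}=u\Bigl(v\ch\frac{R'}{M}-\ch\frac{R'}{[R',R']+M}+1-w-uw\ch\frac{R'}{C}\Bigr).$$
In particular, the part of $[P',P']$ of weight $p\ge2$ has character $\Theta_p$.
\end{lma}

\begin{proof}
The complex $R'\xrightarrow{\beta}V\ot R'\xrightarrow{[\ ,\ ]}R'$ computes $H_*(\g,R')\cong HH_*(A')$. Multiplication by $x_2$ or $x_{n+2}$ preserves the basis of words avoiding $x_{n+1}x_1$. So a central element of $A'$ is a polynomial in $x_2$ and also a polynomial in $x_{n+2}$, hence a constant. Thus $\ch HH_2=w$. Since $A'$ is positively graded, Connes' operator gives an exact sequence $0\to HH_0/\CC\to HH_1\to HH_2\to0$ \cite[4.1.13]{Lo}.

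The map $x\ot g\mapsto xg$ sends $\beta(R')$ into $[R',R']$, and sends the cycle $\kappa=\sum(x_i\ot x_{i+n}-x_{i+n}\ot x_i)$ to zero. So \eqref{euler} shows that $\partial$ embeds $R'/([R',R']+M+\CC)$ in $(V\ot R'/M)/\operatorname{im}\beta$, and that $\kappa$ is independent of its image. For $M=0$, a comparison of characters shows that the cycles in $V\ot R'$ are spanned by $\operatorname{im}\partial$, $\operatorname{im}\beta$ and $\kappa$.

Now $[R',R']/[V,M]$ is the quotient of $V\ot R'/M$ by these cycles, and the image of $\beta$ there is isomorphic to $R'/C$. This gives the formula. For the last claim take $M=0$ and $C=\CC$, and solve for $\ch[P',P']$.
\end{proof}

\subsection{The stable range}

\begin{lma}\label{stability}
Fix $\lambda$ and $r$, and put $D=|\lambda|+2r$. Let $X$ be $R'/L_k$, or $R'/M_k$, or a Schur functor of $V$. The multiplicity of $\lambda$ in $X[D]$ is the same for all even $V$ satisfying \eqref{range}. It equals the multiplicity of the representation of the orthogonal group with the transposed diagram, for $V$ odd of large dimension. For such $V$, projection onto a large nondegenerate coordinate subspace is bijective on these spaces of highest weight vectors.
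\end{lma}

\begin{proof}
By Weyl's decomposition into traceless tensors \cite{W}, the highest weight vectors of weight $\lambda$ in $V^{\ot D}$ are spanned by the following tensors. Choose $r$ disjoint pairs of positions and put $\omega$ in each. In the other positions put a $GL$-highest weight vector of weight $\lambda$, which involves only $x_1,\ldots,x_{\ell(\lambda)}$.

If \eqref{range} holds, the sum over the choices of pairs is direct. Indeed, the pairs can be read off from the terms which involve each of the next $r$ hyperbolic planes once. So this space of highest weight vectors is an $S_D$-module independent of $n$. The same argument gives the same $S_D$-module for odd $V$. The subspaces $L_k$ and $M_k$ are defined by the $S_D$-action, and $\om$ is defined by the $S_D$-action and the choices containing the pair $\{1,2\}$. The claims follow.
\end{proof}

Tensoring with $V$ either adds a box to $\lambda$, or removes a box and increases $r$ by one. So it never decreases $\ell(\lambda)+r$. Since a simple module embeds in $O\ot\lambda$, the unitriangular passage from characters to composition factors respects \eqref{range}. This proves the last sentence of Theorem \ref{stable}.

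\section{Symbols of commutators}\label{symbols}

\subsection{The symbol maps}
Let $\Omega R=R(V\oplus dV)$, with the odd derivation $d$ given by $dx_i=\theta_i$ and $d\theta_i=0$. We call the weight in $\Omega R$ the \emph{level}, and the degree in $dV$ the \emph{form degree}. The part of $\Omega P$ of level zero is the algebra $\Omega$ of ordinary differential forms.

On the part of even form degree, give $\Omega A$ the Fedosov product $ab+\frac12da\,db$. Give $\Omega P$ its usual product and the bracket $[a,b]+da\,db$; a direct check shows that this is a Poisson structure. Let $\phi$ be the homomorphism from $R$ to this algebra which fixes $V$, and put $J_j=\phi^{-1}(F^j\Omega R)$. This is an ideal stable under all substitutions.

\begin{mydef}
The \emph{symbol} $\sigma_j(f)$ of $f\in J_j$ is the class of $\phi(f)$ in $F^j\Omega R/F^{j+1}\Omega R$, which is the part of $\Omega P$ of level $j$.
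\end{mydef}

If $f\in P$ has weight $p$, then $\sigma_j(f)$ has form degree $2p-2j$. The map $\sigma_0$ is the surjection onto $\Omega^{ev}$ of \cite{FS}, and inside symbols we write $b$ for $\sigma_0(b)$.

Let $f\in J_j$ and $s=\sigma_j(f)$. Since $d\phi[b,f]=d[\phi b,\phi f]$, we have $[c,[b,f]]\in J_{j+1}$, and
\begin{align}
\sigma_j[b,f]&=db\,ds,\label{one}\\
\sigma_{j+1}[c,[b,f]]&=dc\,[db,s]\qquad\text{if }ds=0.\label{two}
\end{align}
Also $\sigma_j(af)=as$ if $ds=0$ or $R=P$. In particular $M_{2j+1}\subset J_j$.

Let $Z^j_m\subset\Omega P$ be the span of the Poisson monomials with $j$ brackets in $m$ entries $db_1,\ldots,db_m$, with $b_i\in O$. Put $S^j_m=O\cdot Z^j_m$. At most $2j$ entries of such a monomial lie inside brackets, so at least $m-2j$ are bare.

\begin{lma}\label{chain}
Let $\mu$ be a multilinear Poisson monomial in letters $y_i$, and possibly one more letter $\eta$ which is not bare. If $\mu$ has a bracket and a bare letter, then it lies in the span $I$ of the elements $y_a[y_b,\mu']$.
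\end{lma}

\begin{proof}
By the remark after \eqref{cyc}, $I$ contains every multilinear $y_a[f,g]$. We induct on the number of factors which are not bare. By the Jacobi identity we may assume $\mu=y_1\cdots y_l[y_0,g]h$, where $l\ge1$ and $h$ has no bare factors. Let $\mu_b$ be obtained from $\mu$ by exchanging $y_0$ and $y_b$. For $0\le a\le l$,
$$y_a[y_0\cdots\widehat{y_a}\cdots y_l\,h,\,g]=\sum_{b\ne a}\mu_b+y_0\cdots y_l[h,g].$$
The last term is zero or lies in $I$ by induction. So $\sum_{b\ne a}\mu_b\in I$ for every $a$. As $l\ge1$, each $\mu_b$ lies in $I$.
\end{proof}

\begin{prop}\label{image}
We have $\sigma_j(L_{2j+2})=\bigoplus Z^j_m$ and $\sigma_j(M_{2j+2})=\bigoplus S^j_m$, with sums over even $m\ge2j+2$. In each case the summand of index $m$ is covered by elements of $F^{j+m/2}$.
\end{prop}

\begin{proof}
The differential of an even form is a sum of products of an odd number of elements $db$ with $b\in O$. So \eqref{one} and \eqref{two} give the inclusions $\subset$. Conversely, $db_1\cdots db_m$ is the symbol of $[b_1,b_2[b_3,b_4]\cdots[b_{m-1},b_m]]$. The case $j>0$ follows by induction from Lemma \ref{chain} and \eqref{two}.
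\end{proof}

\subsection{Symbols as sections of vector bundles}\label{bundles}
Let $V$ be odd of dimension $N$. Then the $\theta_i$ are even, and are homogeneous coordinates on $\PP=\PP^{N-1}$. Graded by form degree, $\Omega P$ defines a sheaf $\cP$ of Poisson algebras on $\PP$. Let $\cR\subset V\ot\cO$ be the kernel of $x_i\mapsto\theta_i$.

We use Castelnuovo--Mumford regularity \cite[\S1.8]{La}. Up to parity, $(\Sym^a\cR)(1)$ is $\Omega^a_\PP(a+1)$, which is $0$-regular by Bott's formula. The tensor product of a $0$-regular bundle and a $0$-regular sheaf is $0$-regular, and its sections are spanned by products of sections.

On the chart $\theta_i\ne0$, the closed elements of $\Omega[\theta_i^{-1}]$ are generated by $\theta_i^{-1}$, the $\theta_l$, and the elements $x_l'=x_l-\theta_l\theta_i^{-1}x_i$ for $l\ne i$. The Poisson subalgebras that they generate glue to a subsheaf $\cC\subset\cP$. Put $\cS=O\cdot\cC$; on the chart this is $\cC\oplus x_i\cC$. Write $\cC^j(m)$ and $\cS^j(m)$ for the parts of level $j$ and form degree $m$. We have exact sequences
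\begin{equation}\label{ses}
0\to\cC^j(m)\to\cS^j(m)\xrightarrow{d}\cC^j(m+1)\to0.
\end{equation}

Give $\cP$ the decreasing \emph{factor filtration}, by the number of factors of a monomial other than the bare $\theta_i$. The leading term of a Lie monomial in the $x_l'$ and $\theta_l$ is obtained by treating the coefficients $\theta_l\theta_i^{-1}$ as constants. The $x'_l$ form a local basis of $\cR$, so
\begin{equation}\label{grC}
\begin{aligned}
\gr\cC&=\Sym\cR\ot\Sym\Lie_{\ge2}(\cR\oplus dV),\\
\gr\cS&=\Sym V\ot\Sym\Lie_{\ge2}(\cR\oplus dV).
\end{aligned}
\end{equation}
In level $j$ and form degree $m$, the second factor is a sum of direct summands of bundles
\begin{equation}\label{summand}
\cR^{\ot e}\ot(dV)^{\ot f}\ot\cO(l),\qquad e+f\le2j,\quad l=m-f\ge e+m-2j.
\end{equation}

\begin{prop}\label{sections}
For $m\ge2j$ we have $H^0(\cS^j(m))=S^j_m$ and $H^0(\cC^j(m+1))=Z^j_{m+1}$. Moreover, for every superspace $V$ and $m\ge2j+1$:
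\begin{enumerate}
\item $Z^j_m=dS^j_{m-1}$, and this is the space of closed elements of $S^j_m$.
\item For $i\ge1$, $S^j_{m+i}$ is the quotient of $\Sym^i(dV)\ot S^j_m$ by the multiples of the \emph{exchange relations}
$$da\ot db\,s+db\ot da\,s,\qquad a,b\in V,\quad s\in S^j_{m-1}.$$
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{summand}, $\gr\cS^j(2j)$ and $\gr\cC^j(2j+1)$ are $0$-regular. The elements $d(x_ix_l)$ span $H^0(\cR(1))$. So for $m\ge2j$ the sections of $\gr\cS^j(m)$ are spanned by leading terms of elements of $S^j_m$, and $H^0(\cS^j(m))=S^j_m$. Since $H^1(\cC^j(m))=0$, the sequence \eqref{ses} gives the description of $H^0(\cC^j(m+1))$ and (1).

By regularity, the $\Sym(dV)$-module $\bigoplus_{i\ge m}S^j_i$ has a linear free resolution for each $m\ge2j$. For $m\geq 2j+1$, the resolution for $m-1$ shows that $\Lambda^2(dV)\ot S^j_{m-1}\to dV\ot S^j_m\to S^j_{m+1}$ is exact. This identifies the linear relations and gives (2). As $N$ is arbitrary, (1) and (2) hold for all $V$.
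\end{proof}

\section{The lower central series of the free Poisson algebra}\label{free}

In this section $L_k$ and $M_k$ refer to $P$. Parts (1) and (2) of the next lemma are Poisson versions of results of \cite{BJ}; see also \cite{MP}.

\begin{lma}\label{basic}
We have the following:
\begin{enumerate}
\item $[P,M_{2j+1}]=L_{2j+2}$.
\item $M_iM_k\subset M_{i+k-1}$ if $k$ is odd.
\item Substituting an element of $M_3$ for a letter of a multilinear element of $M_k$ gives an element of $M_{k+2}$.
\item $M_{2j+1}\cap F^{2j+1}=M_{2j+2}$.
\item $M_{2j+2}\cap F^{2j+2}=[V,V]M_{2j+2}+M_{2j+3}$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Modulo $L_4$, the element $T=[a,b[c,[x,y]]]$ is alternating in $a,b,c$, by \eqref{cyc} and the Leibniz rule. It is also alternating in $x,y$. So, up to the sign of the permutation, it depends only on the pair $\{x,y\}$ among the five letters. By the Jacobi identity, the sum over the three pairs in any triple is zero. The incidence matrix of pairs and triples in a five-element set is invertible, so $T\in L_4$. Write $T$ as a sum of fourfold brackets of monomials, with the monomial containing $y$ innermost. Now substitute $y\in L_{2j-1}$ and use induction on $j$.

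(2) By (1) and the Jacobi identity, $[M_k,L_{i-1}]\subset L_{i+k-1}$. Apply this to $[a,f]g=[ag,f]-a[g,f]$, with $f\in L_{i-1}$ and $g\in M_k$.

For the rest, note that $M_k$ is spanned by elements $a[b_1,\ldots[b_{k-1},b_k]]$ with monomial entries, and that any chosen $b_i$ may be assumed innermost. So (3) follows from (1) and (2). Such an element lies in $F^k$ only if $a$ or one of the $b_i$ contains a bracket. If $a$ does, (4) and (5) follow from (2) and $M_2=[V,V]P+M_3$.

If $b_k=b[c,c']$, the Leibniz rule gives a sum of products of two iterated brackets whose lengths add up to $k+2$. If one length is odd, the product lies in $M_{k+1}$ by (2). This proves (4). Otherwise $k=2j+2$, and the product is $[x,g][y,g']$, where $g,g'$ are iterated brackets of odd lengths with sum $k$. By (1) and (2),
$$[x,g][y,g']+[x,y][g,g']=[x,[yg,g']]-y[x,[g,g']]-g[x,[y,g']]\in M_{k+1}.$$
This proves (5).
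\end{proof}

We write $U(z)$ for a multilinear element with a distinguished letter $z$ and other letters $x_i$. We say that $z$ is \emph{bare} in a symbol if the symbol is $zs_0+dz\,s_1$, with $s_0,s_1$ free of $z$ and $dz$. Every letter is bare in the zero symbol.

\begin{lma}\label{bare}
Let $U(z)\in J_j\cap F^p$, and suppose that $z$ is bare in $\sigma_j(U(z))$.
\begin{enumerate}
\item $U(z)=zU(1)+\sum_iU_i([x_i,z])$, where each $U_i(x_i)$ is a multilinear element of $J_j\cap F^{p-1}$.
\item $U(z)=zg+\sum_i[x_i,g_i]$, where $g_i\in J_j\cap F^{p-1}$ and $g\in J_j\cap F^p$. If $U(z)\in[P,P]$ then $g=0$, and if $U(z)\in J_{j+1}$ then $g\in J_{j+1}$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Moving $z$ to the innermost position of its Lie factor gives the decomposition, with the stated weights. Let $\pi_i$ be the specialization in which $dz=0$ and $[-,z]$ is the derivation counting the letters $x_i$ and $\theta_i$. It is a map of dg Poisson algebras $\Omega P(V\oplus\CC z)\to\Omega P(V)[z]$, so
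$$\pi_i\phi(U(z))=z\phi(U(1))+\phi(U_i(x_i)).$$
The last term comes from the monomials of $\phi(U(z))$ with $z$ inside a bracket. These have level at least $j+1$, and $\pi_i$ lowers their level by one.

(2) Define the transpose by $yU(z)\equiv zU^t(y)$ modulo brackets. The map $d\phi$ takes brackets to sums of brackets. So, modulo brackets in $\Omega P$, the element $dz\,\phi(U^t(y))$ is congruent to the part of $d(y\,\phi(U(z)))$ which contains $dz$. An element $dz\,h$, with $h$ free of $z$ and $dz$, is determined by its class modulo brackets. Hence transposition preserves every $J_i$. It also preserves weight.

If $\sigma_j(U(z))=zs_0+dz\,s_1$, the same congruence gives $\sigma_j(U^t(y))=\pm ys_0\pm dy\,s_1\pm y\,ds_1$, in which $y$ is bare. Apply (1) to $U^t$ and transpose back. This gives (2), with $g=U^t(1)$.
\end{proof}

\begin{lma}\label{alt}
Let $f\in J_1$ be multilinear. If $f$ is alternating in all its letters modulo $M_k$, or modulo $L_k$, then it lies in that subspace.
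\end{lma}

\begin{proof}
The multilinear part of $P$ is the regular representation of the symmetric group. So its alternating part is spanned by the alternation of $[x_1,x_2][x_3,x_4]\cdots$ or of $x_1[x_2,x_3]\cdots$, on which $\sigma_0$ is non-zero. Hence the alternation of $f$ is zero.
\end{proof}

\begin{prop}\label{Mfree}
We have $M_k=F^{k-1}\cap J_{\lfloor(k-1)/2\rfloor}$.
\end{prop}

\begin{proof}
The case $k=1$ is trivial, and Lemma \ref{basic}(4) passes from $2j+1$ to $2j+2$. Assume these two cases. Let $N(p)$ be the part of $M_{2j+2}/M_{2j+3}$ of weight $p$. We must show that $\sigma_j$ is injective on $N(p+1)$ for $p\ge2j+1$. Congruences below are modulo $M_{2j+3}$.

Let $U(z)\in M_{2j+2}$, with $z$ bare in its symbol. In Lemma \ref{bare}(1) we have $U_i(x_i)\in M_{2j+1}$. So Lemma \ref{basic}(3) gives $U([c,a])\equiv[c,a]U(1)$. The letter $z$ is also bare in the symbol of $U(zb)$, so likewise $U([c,a]b)\equiv[c,a]U(b)$. Evaluating $U([c,ab])$ in two ways, we obtain
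\begin{equation}\label{exch}
[c,a]U(b)+[c,b]U(a)\equiv[c,ab]U(1).
\end{equation}

We claim that $[c,a]f\equiv0$ for every multilinear $f\in M_{2j+2}\cap J_{j+1}$. Write $f=U(b)$, for any one of its letters $b$. The element $U(1)$ lies in $M_{2j+2}\cap J_{j+1}$ and has fewer letters, so the right side of \eqref{exch} vanishes by induction. Thus $[c,a]f$ changes sign when $a$ is exchanged with any other letter. The claim follows from Lemma \ref{alt}.

Put $m=2p-2j$. By Lemma \ref{basic}(5), multiplication $[V,V]\ot N(p)\to N(p+1)$ is onto. By the claim and Proposition \ref{image}, it factors through $\Sym^2(dV)\ot S^j_m$. For multilinear $s\in S^j_{m-1}$, choose $U(z)\in M_{2j+2}$ with symbol $dz\,s$. Then $U(1)\in J_{j+1}$, so \eqref{exch} and the claim show that multiplication kills the exchange relations. By Proposition \ref{sections}(2) it factors through a surjection $S^j_{m+2}\to N(p+1)$. The composite of this surjection with $\sigma_j$ is the identity, so $\sigma_j$ is injective.
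\end{proof}

For $k=3$, the next statement is the Poisson form of the key lemma of \cite{FS}.

\begin{prop}\label{Lfree}
For $k\ge2$ we have $[P,P]\cap F^{k-1}\cap J_{\lfloor k/2\rfloor}\subset L_k$. In particular, $[P,P]\cap M_k=L_k$ for odd $k\ge3$.
\end{prop}

\begin{proof}
Let $U(z)\in M_{2j+2}$, with $z$ bare in its symbol. By Lemma \ref{bare}(2), Proposition \ref{Mfree} and Lemma \ref{basic}(1),
\begin{equation}\label{zg}
U(z)\in zg+L_{2j+2},\qquad g\in M_{2j+2}.
\end{equation}
Since $g=0$ when $U(z)\in[P,P]$, this proves the case $k=2j+2$.

Now let $k=2j+3$, and work modulo $L_{2j+3}$. By \eqref{zg} and \eqref{cyc},
\begin{equation}\label{exch2}
[a,U(b)]+[b,U(a)]\equiv[ab,g].
\end{equation}
If $U(z)\in J_{j+1}$, then $g\in J_{j+1}$. As in the previous proof, induction on the number of letters and Lemma \ref{alt} give $[P,M_{2j+2}\cap J_{j+1}]\equiv0$. Hence, for even $m\ge2j+2$, there is a well-defined map
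$$\psi:dV\ot S^j_m\to P/L_{2j+3},\qquad dx\ot\sigma_j(h)\mapsto[x,h].$$

Suppose $U(z)$ has symbol $dz\,s$. By \eqref{zg}, $dz\,s-z\sigma_j(g)$ is closed, so $\sigma_j(g)$ is closed. By Propositions \ref{image} and \ref{sections}(1), $g\in L_{2j+2}+M_{2j+2}\cap J_{j+1}$. So the right side of \eqref{exch2} vanishes. Thus $\psi$ kills the exchange relations, and factors through $S^j_{m+1}$. For $a\in O$ and $h\in L_{2j+2}$,
$$\psi\bigl(da\,\sigma_j(h)\bigr)=\sum_i\Bigl[x_i,\frac{\partial a}{\partial x_i}h\Bigr]=[a,h]\equiv0.$$
So $\psi$ kills $dS^j_m$, which is the space of closed elements of $S^j_{m+1}$.

Finally, let $f\in[P,P]\cap M_{2j+3}$ be multilinear. By Lemma \ref{bare}(2), $f=\sum[x_i,g_i]$ with $g_i\in M_{2j+2}$. Since $\sigma_j(f)=0$, formula \eqref{one} shows that $\sum dx_i\,\sigma_j(g_i)$ is closed. Its image under $\psi$ is $f$, so $f\equiv0$.
\end{proof}

\section{Structure of $N_k(A'_{2n})$ and $B_k(A'_{2n})$ for fixed $n$}\label{fixedsec}

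Let $q=\sum dx_i\,dx_{i+n}$, so that $\phi(\omega)=q+\omega$ in $\Omega P$. In this section $V$ is even.

\begin{proof}[Proof of Theorem \ref{small}]
By Propositions \ref{image} and \ref{Mfree}, the ideals $J_j$ induce a filtration of $F^{k-1}P/M_k(P)$ with quotients
\begin{equation}\label{pieces}
\bigoplus_{p\ge k-1}S^j_{2p-2j},\qquad0\le j<\lfloor(k-1)/2\rfloor.
\end{equation}
Here $m=2p-2j\ge2j+4$, so each monomial has four bare entries. If $2n\le6$ then $\Omega^4=q\,\Omega^2$. Hence $S^j_m=qS^j_{m-2}$ consists of symbols of elements of $\omega M_{2j+2}$. So $M_k(P')=F^{k-1}P'$, and \eqref{sandwich} gives $\ch N_k(A')=\Pi_{k-1}$.

Let $2n=4$. We show that $L_k(P')=[V,M_{k-1}(P')]$, which equals $[P',P']\cap F^{k-1}$. For even $k$ this is Lemma \ref{basic}(1). Let $k=2j+3$, and let $f\in[V,M_{2j+2}(P)]$ be homogeneous in weight. Its symbol lies in $dS^j_{m-1}$ for some $m\ge2j+4$. Since $\Omega^3=q\,\Omega^1$, we have $dS^j_{m-1}=q\,dS^j_{m-3}=qZ^j_{m-2}$. By Proposition \ref{image} and \eqref{one}, $f$ has the same symbol as a sum of elements $[a,\omega g]$ with $g\in L_{2j+1}$. The difference lies in $L_k(P)$ by Proposition \ref{Lfree}. Now \eqref{sandwich} and Lemma \ref{HH} give $\ch B_k(A')=\Theta_{k-1}$.
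\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Polynomial vector fields act on $P$ by Poisson derivations, preserving the weight and each $J_j$. A Hamiltonian field lifts to a derivation of $A$ which kills $\omega$: take the cyclic derivatives of a lift of the Hamiltonian, and use \eqref{euler}. So all terms of \eqref{sandwich} are $H_{2n}$-modules. By Propositions \ref{Mfree} and \ref{Lfree}, the modules
$$F^{k-1}P'/\gr M_k(A')\quad\text{and}\quad([P',P']\cap F^{k-1})/\gr L_k(A')$$
are subquotients of $E_k=F^{k-1}P/(F^{k-1}P\cap J_{\lfloor k/2\rfloor})$. So each of $\ch N_k-\Pi_{k-1}$ and $\ch B_k-\Theta_{k-1}$ is the difference of the characters of a subquotient of $E_{k+1}$ and a subquotient of $E_k$.

The module $E_k$ is filtered by spaces $S^j_m$ with $j<\lfloor k/2\rfloor$ and $m\ge2j+2$, each occurring at most once. By \eqref{grC} and Proposition \ref{sections}, the polynomial functor $S^j_m$ is isomorphic to $O\ot X^j_m$, where $X^j_m$ is a subfunctor of the part of $\Sym(dV)\ot\Sym\Lie_{\ge2}(V\oplus dV)$ of level $j$ and form degree $m$.

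Consider a non-zero monomial in this last space. Suppose it has $l$ bare letters, and has $e$ letters from $V$ and $f$ letters from $dV$ inside brackets. Since $dV$ is now odd, $l\le2n$. So its degree $l+e+f$ is at most $2n+2j$. Hence $E_k$ and $E_{k+1}$ have the characters of sums of tensor field modules generated in degrees less than $k+2n$. Since $N_k$, $B_k$ and the part of $P'$ of weight $k-1$ vanish in degrees less than $k$, this proves (1).

We also have $f=m-l\ge2j-2n$ and $e+f\le2j$. So all factors of the monomial have the form $[\theta_a,\theta_b]$, apart from factors whose total length is bounded in terms of $n$. Therefore $\sum_{m\ge 2j}\dim X^j_m$ is bounded by a polynomial in $j$, and $\rk E_k$ by a polynomial in $k$.

It remains to estimate the rank $T_p$ of the part of $P'$ of weight $p$. The Hilbert series of $U\g$ is $(1-2nt+t^2)^{-1}$, so $\dim\g[l]=\alpha^l/l$ up to an error bounded by a constant times $\alpha^{l/2}$. Hence
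$$\sum_pT_pu^p=\prod_{l\ge2}(1-u^{l-1})^{-\dim\g[l]}=(1-\alpha u)^{-1/u}h(u),$$
with $h$ holomorphic and non-zero for $|u|<\alpha^{-1/2}$. The transfer theorem \cite[Ch.~VI]{FlS} gives $T_p\sim h(\alpha^{-1})p^{\alpha-1}\alpha^p/\Gamma(\alpha)$. The rank corresponding to $\Theta_p$ is
$$(2n-1)\sum_{i<p}T_i-\sum_{i<p-1}T_i\sim\frac{(2n-1)\alpha-1}{\alpha(\alpha-1)}\,T_p=T_p,$$
because $\alpha^2=2n\alpha-1$.
\end{proof}

\section{Structure of $N_k(A'_{2n})$ in the stable range}\label{Nsec}

By Lemma \ref{stability}, it suffices to prove the formulas of Theorem \ref{stable}, as equalities in degrees at most $D$, for $V$ odd of dimension $N\gg D$. We make this assumption in this section and the next. In particular, only levels $j\le D$ occur.

Let $Y\subset\PP$ be the smooth quadric $q=0$. The gradient $\nabla q$ defines a subbundle $\cO(-1)\subset dV\ot\cO$. The quotient $\cW\cong T_\PP(-1)$ is $0$-regular, and so is $\cO_Y(1)$. Let $\cP_1$ and $\cP_2$ be the quotients of $\cP_0=\cP$ by the Poisson ideals $(q)$ and $(q,d\omega)$. Put $\Omega'=\Omega R/\langle\phi(\omega),d\omega\rangle$. Since $d\phi(\omega)=d\omega$, the map $\phi$ descends to $R'\to\Omega'$.

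\begin{lma}\label{flat}
For the level filtration, $\gr\Omega'=\Omega P/(q,d\omega)$. For the factor filtration,
\begin{align*}
\gr\cP_1&=\cO_Y\ot\Sym V\ot\Sym\Lie_{\ge2}(V\oplus\cW),\\
\gr\cP_2&=\cO_Y\ot\Sym V\ot\Sym\bigl(\Lie(V\oplus\cW)/(d\omega)\bigr)_{\ge2}.
\end{align*}
\end{lma}

\begin{proof}
Adjoin to $\Omega R$ free generators $\tau,\tau'$ of homological degree one, with differential $\tau\mapsto\phi(\omega)$, $\tau'\mapsto d\omega$. The zeroth homology is $\Omega'$. Give $\tau$ level $0$ and $\tau'$ level $1$. The associated graded complex $K$ is the free Poisson algebra on $V,dV,\tau,\tau'$, with $\tau\mapsto q$ and $\tau'\mapsto d\omega$. The first claim follows if $K$ has no higher homology.

The part of $K$ of level $j$ is a complex of finitely generated free $\Sym(dV)$-modules, of length at most $2j+1<N$. By the acyclicity lemma \cite[20.11]{E}, it is enough to treat the associated complex of sheaves on $\PP$.

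Extend the factor filtration to this complex, not counting a bare $\tau$. The associated graded complex is the tensor product of $\cO(-2)\xrightarrow{q}\cO$ with
$$\Sym\bigl(V\oplus\CC\tau'\oplus\Lie_{\ge2}(V\oplus dV\oplus\CC\tau\oplus\CC\tau')\bigr),$$
on which the differential is $\cO$-linear, with $\tau\mapsto\nabla q$ and $\tau'\mapsto d\omega$. At each point of $Y$ we have $\nabla q\ne0$. So this dg Lie algebra is quasi-isomorphic to $\Lie(V\oplus\cW\oplus\CC\tau')$, which resolves $\Lie(V\oplus\cW)/(d\omega)$ by Section \ref{filt}. This proves the acyclicity and computes $\gr\cP_2$. Omitting $\tau'$ gives $\gr\cP_1$.
\end{proof}

Thus $\sigma_j$ induces a map $\sigma'_j:M_{2j+1}(R')\to H^0(\cP_2)$ which kills $M_{2j+3}(R')$. Let $\bar S^j_m$ and $\bar Z^j_m$ be the images of $S^j_m$ and $Z^j_m$ in $H^0(\cP_2)$.

\begin{prop}\label{quadric}
We have the following:
\begin{enumerate}
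\item For $m\ge2j+3$, $\ch\bar S^j_m=s_{j,m}$ and $\ch\bar Z^j_m=\gamma_{j,m}$.
\item For even $m\ge2j+4$, the kernel of $Z^j_m\to\bar Z^j_m$ consists of symbols of elements of $[P,P]\cap\om\cap M_{2j+2}$. Their multiples by $O$ span the kernel of $S^j_m\to\bar S^j_m$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat $\cC$. For $\cS$, replace the factor $\Sym\cR$ by $\Sym V$ throughout, and multiply the monomials below by elements of $O$. Put $\eta_1=q$ and $\eta_2=d\omega$. An \emph{$\eta_i$-monomial} is a Poisson monomial in one entry $\eta_i$ and entries $db$ with $b\in O$.

\emph{Step 1: the sheaves.} Let $\cC_i$ be the image of $\cC$ in $\cP_i$. Clearly $q$ is a section of $\cC_0$. In an orthonormal basis $d\omega$ is a multiple of $\sum[x_l,\theta_l]$, and on the chart $\theta_i\ne0$,
$$\sum_l[x_l,\theta_l]=\sum_l[x'_l,\theta_l]+\tfrac12[\theta_i^{-1}x_i,q].$$
So $d\omega$ is a section of $\cC_1$, with leading term in $\cR\ot\cW$. On $Y$, put $\h=\Lie(\cR\oplus\cW)/(d\omega)$. In each fibre $\h$ is a free factor of $\Lie(V\oplus\cW)/(d\omega)$. So, by \eqref{grC} and Lemma \ref{flat}, the images of $\gr\cC$ in $\gr\cP_1$ and $\gr\cP_2$ are
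$$\cO_Y\ot\Sym\cR\ot\Sym\Lie_{\ge2}(\cR\oplus\cW)\quad\text{and}\quad\cO_Y\ot\Sym\cR\ot\Sym\h_{\ge2}.$$
At each of the two stages, the kernel is locally spanned by leading terms of elements of the ideal generated by $\eta_i$ in $\cC_{i-1}$. Hence these images are $\gr\cC_1$ and $\gr\cC_2$.

\emph{Step 2: their sections.} Fix the level $j$ and the form degree $m\ge2j+3$. As in Lemma \ref{flat}, adjoining $\tau$ to $\gr\cC_0$ gives a resolution $\cG_\bullet$ of $\gr\cC_1$. Adjoining $\tau'$ to $\gr\cC_1$ gives a resolution $\cG'_\bullet$ of $\gr\cC_2$.

A term of $\cG_h$ with $h_0\le1$ bare letters $\tau$ is a summand of some $\Sym^a\cR\ot\cR^{\ot e}\ot(dV)^{\ot f}(l)$, where
$$e+f+h-h_0\le2j,\qquad l=m-f-2h.$$
Thus $l-e\ge2-h$, and $\cG_h$ is $(h-1)$-regular. A term of $\cG'_h$ is a summand of some $\cO_Y\ot\Sym^a\cR\ot\cR^{\ot e}\ot\cW^{\ot f}(l)$, where
$$e+f\le2(j-h),\qquad l=m-f-h.$$
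Thus $l-e\ge3$, and $\cG'_h$ is $(-1)$-regular.

It follows that each $\gr\cC_i$ has no higher cohomology. It also follows that $H^0(\gr\cC_{i-1})\to H^0(\gr\cC_i)$ is onto, with kernel the image of $H^0(\cG_1)$, respectively of $H^0(\cG'_1)$. These two spaces are spanned by products of sections, so their images are spanned by leading terms of $\eta_i$-monomials. Passing from graded to filtered spaces, we find that $H^0(\cC_{i-1})\to H^0(\cC_i)$ is onto, and that its kernel is spanned by $\eta_i$-monomials.

\emph{Step 3: characters.} By Step 2, $\ch\bar Z^j_m$ is the equivariant Euler characteristic of $\gr\cC_2^j(m)$. Replace each bundle by the complex of sums of line bundles $\cO(l)$ which defines it. Only twists $l>-N$ occur, and for these $\chi(\cO(l))=\ch\Sym^l(dV)$. So we may compute with graded $\Sym(dV)$-modules.

Let $\zeta$ record the form degree and $u$ the level. Then $\cR$, $\cW$ and $d\omega$ have classes $v+\zeta^{-1}$, $-\zeta v-\zeta^2w$ and $-\zeta w$. The coordinate ring of $Y$ has character $\Exp(-\zeta v-\zeta^2w)$. By \eqref{symchar}, the generating series for $\gr\cC_2$, expanded in powers of $\zeta^{-1}$, is
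$$\Exp\Bigl(-u^{-1}\Log\bigl(1-u(v+\zeta^{-1}-\zeta v-\zeta^2w)-u^2\zeta w\bigr)\Bigr).$$
Replacing $\Sym\cR$ by $\Sym V$ multiplies this by $1-\zeta^{-1}$, and gives \eqref{sdef}. This proves (1).

\emph{Step 4: lifting the relations.} Let $m\ge2j+4$ be even. We show, by induction on $j$, that every $\eta_i$-monomial $\mu$ agrees in $\cP_{i-1}$ with a closed symbol $\sigma_j(f)$, where $f\in[P,P]\cap\om\cap J_j$. We may take $f$ of weight $j+m/2$, so that $f\in M_{2j+2}$ and $\sigma_j(f)\in Z^j_m$. Then (2) follows from Step 2.

Suppose $\mu=q\mu'$. By Proposition \ref{image}, $\mu'=\sigma_j\sum[a,g]$ with $g\in L_{2j+1}$. Take $f=\sum[a,\omega g]$.

Suppose $d\omega$ is a bare entry. Then $\mu=db\,d\omega\,\mu'$ with $\mu'\in Z^{j-1}_{m-2}$, so $\mu'=\sigma_{j-1}\sum[a,g]$ with $g\in L_{2j-1}$. We have $\sigma_1[b,\omega]=db\,d\omega+[b,q]$. By \eqref{one}, we can take $f=\pm\sum[a,[b,\omega]g]$.

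Suppose finally that $\eta_i$ lies inside a bracket. By Lemma \ref{chain}, $\mu$ is a sum of terms $dc\,[db,\mu']$, where $\mu'$ is an $\eta_i$-monomial of level $j-1$ and form degree $m-2$. Apply the inductive hypothesis and \eqref{two}.
\end{proof}

\begin{prop}\label{Nprop}
We have $\ch P'/M_k=Q_k(u)$ and $\gr M_k(A')=M_k(P')$. Moreover, the kernel of $\sigma'_j$ on $M_{2j+2}(R')\cap F^{2j+2}$ is $M_{2j+3}(R')$.
\end{prop}

\begin{proof}
Inequalities between characters refer to multiplicities. By \eqref{pieces} and Proposition \ref{quadric}, $\ch P'/M_k\le Q_k(u)$. By \eqref{sandwich}, $\ch A'/M_k\le Q_k(1)$ as well.

Conversely, filter $F^{k-1}R'$ by its intersections with the $M_{2j+1}(R')$, for $j\le\lfloor(k-1)/2\rfloor$. The last of these contains $M_k(R')$. By Proposition \ref{image}, the image of the $j$-th quotient under $\sigma'_j$ contains $\bigoplus_{p\ge k-1}\bar S^j_{2p-2j}$. This gives the opposite inequalities. So equality holds throughout. In particular each $\sigma'_j$ is injective on its quotient, which for $k=2j+3$ is the last claim.
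\end{proof}

The first formula of Theorem \ref{stable} follows.

\section{Structure of $B_k(A'_{2n})$ in the stable range}\label{Bsec}

Let $j\ge1$, and put $C_j(R')=\{h\in R':[V,h]\subset M_{2j+1}\}$.

\begin{lma}\label{center}
We have $C_j(R')=\CC\oplus\{h\in M_{2j}(R'):d\sigma'_{j-1}(h)=0\}$. Hence, with $u=1$ if $R=A$,
$$\ch R'/C_j=Q_{2j}(u)-1-\sum_{i\ge j}\gamma_{j-1,2i+1}u^{i+j-1}.$$
\end{lma}

\begin{proof}
By \eqref{one} and Proposition \ref{Nprop}, an element $h\in M_{2j}(R')$ lies in $C_j$ exactly when $d\sigma'_{j-1}(h)=0$. The odd map $d\sigma'_{j-1}$ takes $M_{2j}(R')$ onto $\bigoplus_{i\ge j}\bar Z^{j-1}_{2i+1}$. So it remains to show that $C_j\subset\CC+M_{2j}$. Since $\gr C_j(A')\subset C_j(P')$, a comparison of characters reduces this to $R=P$.

Let $h\in C_j(P')$ be a highest weight vector of positive degree. Write $V=V_0\oplus\CC z\oplus\CC z^*$, where $z,z^*$ span the last hyperbolic plane. Setting $z^*=0$ maps $P'$ to $P(V_0\oplus\CC z)/\langle\omega_0\rangle$, where $\omega_0$ is the relation for $V_0$. The torus of that plane fixes $h$, so the image $\bar h$ does not involve $z$. We have $[\bar h,z]\in M_{2j+1}+\langle\omega_0\rangle$.

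On elements linear in $z$, consider the operator which lets $[-,z]$ act as the Euler derivation and then sets $z=0$. It preserves $\langle\omega_0\rangle$, and sends $[\bar h,z]$ to $\deg(h)\bar h$. In the notation of Lemma \ref{bare}(1) it sends $U(z)$ to $\sum U_i(x_i)$. So it maps $M_{2j+1}$ into $J_{j-1}\cap F^{2j-1}=M_{2j}$. Therefore $\bar h\in M_{2j}+\langle\omega_0\rangle$, and $h\in M_{2j}(P')$ by Lemma \ref{stability}.
\end{proof}

\begin{prop}\label{key}
We have $[R',R']\cap M_{2j+1}(R')=L_{2j+1}(R')$, and $\gr L_{2j+1}(A')=L_{2j+1}(P')$.
\end{prop}

\begin{proof}
First let $R=P$. Let $f\in M_{2j+1}(P)$ be homogeneous, with image in $[P',P']$. Then $f\equiv\omega h$ modulo $[P,P]$ for some $h$, so $\partial f=\beta(h)$ in $V\ot P'$. Since $\partial_if\in M_{2j+1}$, the image of $h$ lies in $C_j(P')$. By Lemma \ref{center} it lies in $\CC+M_{2j}(P')$.

By \eqref{euler} and Proposition \ref{Lfree}, $\deg(f)f\equiv\sum x_i\partial_if$ modulo $L_{2j+1}(P)$. In $P'$, where $\omega=0$,
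$$\sum_{i=1}^{2n}x_i\partial_if=\sum_{i=1}^n\bigl([x_{i+n},x_ih]-[x_i,x_{i+n}h]\bigr),$$
and a constant term of $h$ contributes nothing. So, modulo $L_{2j+1}(P')$, the image of $f$ is the image of some $g\in[V,M_{2j}(P)]$.

The symbol $\sigma_{j-1}(g)$ is closed and has form degree at least $2j+2$. It vanishes in $\cP_2$, because the image of $g$ lies in $M_{2j+1}(P')$. By Proposition \ref{quadric}(2), it is the symbol of some $g'\in[P,P]\cap\om\cap F^{2j}$. By Proposition \ref{Lfree}, $g-g'\in L_{2j+1}(P)$. This proves the claim for $P'$.

For $A'$, combine this with Proposition \ref{Nprop} and the inclusions
\begin{align*}
L_{2j+1}(P')\subset\gr L_{2j+1}(A')&\subset\gr\bigl([A',A']\cap M_{2j+1}(A')\bigr)\\
&\subset[P',P']\cap M_{2j+1}(P').\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Put $a_j=\ch L_2/L_{2j+1}$ and $b_j=\ch L_2/L_{2j+2}$ for the algebra $R'$, and $b_0=0$. We have $L_{2j+2}=[V,M_{2j+1}]$. For $P'$ this is Lemma \ref{basic}(1), and for $A'$ it follows from the inclusion $[A,M_{2j+1}]\subset L_{2j+2}$ of \cite{BJ}. By Proposition \ref{key},
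$$\ch R'/([R',R']+M_{2j+1})=Q_{2j+1}-a_j.$$
So Lemmas \ref{HH} and \ref{center} give
\begin{equation}\label{rec}
b_j=u\bigl(a_j+G_j(u)+(u-1)w\bigr).
\end{equation}
At $u=1$ this says that $\ch B_{2j+1}(R')=G_j(1)$. Together with Proposition \ref{key}, it also shows that $L_k(A')$ and $L_k(P')$ have the same character for every $k$. So it remains to compute $B_{2j+2}(P')$, which is graded by weight.

In weight $p\ge2j+2$, Propositions \ref{image}, \ref{Nprop} and \ref{key} show that $\sigma'_j$ identifies $B_{2j+2}(P')$ with $\bar Z^j_{2p-2j}$. This holds for $j=0$ too. These weights contribute $\sum_{i\ge j+2}\gamma_{j,2i}$.

Write $a_{j,p}$ and $b_{j,p}$ for the coefficients of $u^p$. The only other weight is $2j+1$, and it contributes $\Theta_{2j+1}-b_{j,2j+1}$. For $1\le i\le j$, equation \eqref{rec} and the previous paragraph give
$$b_{i,i+j+1}=a_{i,i+j}+G_{i,i+j}=b_{i-1,i+j}+\gamma_{i-1,2j+2}+G_{i,i+j}.$$
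Summing over $i$ yields $b_{j,2j+1}=\sum_{i=1}^j(\gamma_{i-1,2j+2}+G_{i,i+j})$, as required.
\end{proof}

\end{document}
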